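\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{nodaltag}{Corollary \ref{cor:nodal}}
\newtheorem*{maintag}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Burn}{Burn}

\title[Anisotropic double points and stable rationality]{Anisotropic double points and degeneration of stable rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
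\begin{abstract}
We prove that, in characteristic zero, rationality and stable rationality specialize to integral fibers with ordinary double points in the \'etale sense. The total space may be singular, and the quadric bundle along the singular locus need not have a rational section. The same holds for hypersurface singularities whose Hessian has locally constant rank $r\geq 2$, provided that $r+1$ is not a power of $2$. The proof combines the specialization map of Kontsevich and Tschinkel with $R$-equivalence and the generic splitting of quadratic forms.
\end{abstract}
\maketitle

\section{Introduction}
Throughout the paper, $k$ is a field of characteristic zero. Recall that a variety is rational if it is birational to a projective space, and stably rational if its product with some projective space is rational. Suppose that the geometric generic fiber of a proper flat family has one of these properties. We ask which singularities a special fiber may have and still inherit it.

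For smooth families, stable rationality specializes by a theorem of Nicaise and Shinder \cite{NS}, and rationality specializes by a theorem of Kontsevich and Tschinkel \cite{KT}. Rationality does not specialize among terminal varieties \cite{Totaro,Perry}.

The main theorem of \cite{NS} (Theorem 4.2.11 there) finds a stably rational irreducible component in every geometric fiber with ordinary double points, under two further assumptions. First, the total space must be smooth. Second, the quadric bundle given by the projectivized normal cone of the singular locus must have Zariski-local sections; this is built into \cite[Definition 4.2.1]{NS}. Kontsevich and Tschinkel allow \emph{$B$-rational} singularities, which by definition contribute nothing to their specialization map. Hassett and Tschinkel \cite{HT2} verified this property for a class of non-isolated singularities. These are local conditions, and they can fail at a double point whose quadric has no rational point (Remark \ref{rem:Brat}).

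\medskip
We show that both assumptions can be removed. We call a singular point an \emph{ordinary double point} if it is \'etale locally of the form $z_1^2+\cdots+z_r^2=0$ in an affine space, with $r\geq 2$. Such points need not be isolated.

\begin{nodaltag}
Let $X\to S$ be a proper flat morphism to an integral $k$-scheme of finite type. If the geometric generic fiber is stably rational (resp.\ rational), then every geometric fiber with at most ordinary double points has a stably rational (resp.\ rational) irreducible component.
\end{nodaltag}

This is a special case of our main result, which involves only the Hessian of a local equation. The singular locus may itself be singular, and the transversal type of the singularities may vary along it.

\begin{maintag}
Let $X\to S$ be as above, and let $Y$ be a geometric fiber with hypersurface singularities. Assume that:
\begin{enumerate}
\item[(a)] the rank of the Hessian is at least $2$ and is locally constant on the singular locus of $Y$;
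\item[(b)] the singular points that are not ordinary, and whose rank has the form $2^m-1$, form a set of dimension at most $2$.
\end{enumerate}
If the geometric generic fiber is stably rational (resp.\ rational), then $Y$ has a stably rational (resp.\ rational) irreducible component.
\end{maintag}

Neither part of (a) can be dropped (Examples \ref{ex:rankone} and \ref{ex:jump}). Condition (b) is automatic when $\dim Y\leq 5$. We do not know whether it is needed in general. Without it, we prove a weaker statement, which still gives a unirational component (Proposition \ref{prop:tower}). We also prove a version of Corollary \ref{cor:nodal} for stable rationality over non-closed fields, where the special fiber is required to have a smooth rational point (Theorem \ref{thm:nonclosed}).

\medskip
The proof starts from the strategy of \cite{NS,KT}. The specialization of the generic fiber is the sum of the birational types of the components of $Y$ and of local terms attached to the singular points. We express each local term through quadrics that contain the Hessian quadric as a hyperplane section. These terms need not vanish. It suffices, however, to show that they cannot account for the stably rational class in the sum, and for this we use two global arguments.

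The first is that, by (a) and properness, the Hessian is an unramified quadratic form up to scalars. It therefore splits over every stably rational field. By a theorem of Knebusch and Wadsworth, this leaves only one possible contribution, which comes from a Pfister form and occurs in rank $2^m-1$. The second argument removes this contribution at ordinary double points. Stable rationality of the generic fiber provides chains of rational curves in $Y$, and such a chain cannot leave the singular locus through an anisotropic ordinary double point.

Local conditions on the singularities also occur in the degeneration method of Voisin \cite{Voisin} and Colliot-Th\'el\`ene and Pirutka \cite{CTP}. In that setting, Schreieder \cite{Sch} replaced them by the vanishing of an unramified class along the exceptional locus. Our use of unramified forms is similar in spirit, but it does not require a cohomological obstruction on $Y$.

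\medskip
Section \ref{sec:prelim} contains the material on quadratic forms and double points. In Section \ref{sec:local} we compute the local terms. In Section \ref{sec:rat} we prove the specialization theorems, apply them to hypersurfaces, and give examples.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
All fields are extensions of $k$, and a \emph{function field} is a finitely generated extension. A function field is called (stably) rational if it is the function field of a (stably) rational $k$-variety. Stably rational varieties are understood to be integral.

We denote by $C$ a smooth connected curve over $k$ with a point $0\in C(k)$. After shrinking $C$, we fix a regular function $t$ whose divisor is this point. The fiber of a $C$-scheme $X$ over $0$ is denoted by $X_0$. A \emph{Nisnevich neighborhood} of a point $y\in X$ is an \'etale $X$-scheme together with a point over $y$ with residue field $\kappa(y)$.

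Let $\Burn(k)$ be the free abelian group on the isomorphism classes $[F]$ of function fields. If $Z$ is a reduced scheme of finite type over a function field, then $[Z]$ is the sum of the classes of the residue fields at its generic points. We write $\LL$ for the operator $[F]\mapsto [F(T)]$.

For a proper $k$-scheme $Y$ and a field $E$, \emph{$R$-equivalence} on $Y(E)$ is the equivalence relation generated by $\gamma(a)\sim\gamma(a')$, for all $\gamma\colon\PP^1_E\to Y$ and $a,a'\in\PP^1(E)$.

\subsection{Quadratic forms}
Let $q$ be a nondegenerate quadratic form of rank $r\geq2$ over a field $F$. We write $Q(q)\subset\PP^{r-1}_F$ for its quadric. If $r\geq 3$, this quadric is geometrically integral, and we denote its function field by $F(q)$. We call $q$ \emph{split} if its anisotropic part has rank at most $1$. The \emph{pure subform} $\pi'$ of a Pfister form $\pi$ is defined by $\pi=\langle1\rangle\perp\pi'$.

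We use the following classical facts. Statement (Q4) is the theorem of Knebusch and Wadsworth \cite[Theorem 5.8]{Kn}; for the others, see \cite[Chapters IX and X]{Lam}.
\begin{enumerate}
\item[(Q1)] Anisotropic forms stay anisotropic over purely transcendental extensions. If $q$ is isotropic and $r\geq3$, then $F(q)/F$ is purely transcendental.
\item[(Q2)] An isotropic Pfister form is hyperbolic. If $c\neq0$ is a value of a Pfister form $\pi$, then $c\pi\cong\pi$.
\item[(Q3)] Let $\varphi$ be anisotropic of rank at least $3$. If an anisotropic Pfister form $\pi$ becomes isotropic over $F(\varphi)$, then $\varphi$ is similar to a subform of $\pi$.
\item[(Q4)] If $q$ is anisotropic, $r\geq 3$, and $q$ splits over $F(q)$, then $q$ is similar to a Pfister form or to the pure subform of one.
\item[(Q5)] (Milnor) A class in the Witt group $W(F(T))$ whose second residues vanish at all closed points of $\A^1_F$ comes from $W(F)$.
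\end{enumerate}

Given a discrete valuation of $F$, trivial on $k$, with uniformizer $\varpi$, we can write $q\cong q_1\perp\varpi q_2$, where $q_1$ and $q_2$ are diagonal with unit entries. The Witt classes of their reductions are the first and second \emph{residues} of $q$. Scaling $q$ scales the residues and possibly exchanges them.

\begin{definition}
We call $q$ \emph{unramified} if, for every discrete valuation of $F$ that is trivial on $k$, at least one of the two residues of $q$ is zero.
\end{definition}

This property depends only on the similarity class of $q$. It is preserved by field extensions, as one sees by restricting valuations.

\begin{lemma}\label{lem:constant}\
\begin{enumerate}
\item An unramified form over $E(T_1,\ldots,T_N)$ is similar to a form defined over $E$.
\item If $k$ is algebraically closed, then every unramified form over a stably rational function field is split.
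\end{enumerate}
\end{lemma}
\begin{proof}
(1) The second residue is nonzero at only finitely many prime divisors of $\A^N_E$, and at each of them the first residue vanishes. After multiplying the form by the product of their equations, all its second residues on $\A^N_E$ vanish. By (Q5), its Witt class comes from $E(T_1,\ldots,T_{N-1})$. By (Q1), the second residues of the descended class on $\A^{N-1}_E$ vanish as well. By induction the class comes from $W(E)$. By (Q1) again, the form itself is defined over $E$.

(2) By (1) with $E=k$, the form splits over a purely transcendental extension. Hence it is split, by (Q1).
\end{proof}

The birational equivalence in the next lemma is a known property of Pfister neighbors \cite{Kn,AO}; we include the argument.

\begin{lemma}\label{lem:pfister}
Let $q$ be a form of rank $r\geq2$ over a function field $F$, and let $\varphi=q\perp\langle u\rangle$ with $u\in F^\times$. Assume that $q$ is anisotropic over $F$ and isotropic over $F(\varphi)$.
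\begin{enumerate}
\item We have $r\geq3$, and $Q(q)$ and $Q(\varphi)$ are stably birational over $F$.
\item Assume in addition that $k$ is algebraically closed, that $q$ is unramified, and that $F(\varphi)$ is stably rational over $k$. Then $r=2^m-1$ for some $m\geq 2$, and $Q(\varphi)$ is birational to $Q(q)\times\A^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The field $F$ is algebraically closed in $F(\varphi)$, so anisotropic binary forms stay anisotropic over $F(\varphi)$. Thus $r\geq3$. Each of the two quadrics has a point over the function field of the other. By (Q1), their product is rational over both.

(2) By (1), the field $F(q)$ is stably rational, so $q$ splits over it by Lemma \ref{lem:constant}. By (Q4), $q$ is similar to $\pi$ or $\pi'$ for a Pfister form $\pi$, which is anisotropic by (Q2). The form $\varphi$ is anisotropic by (Q1), and $\pi$ becomes isotropic over $F(\varphi)$. By (Q3), $\varphi$ is similar to a subform of $\pi$. Comparing ranks, we find that $\varphi$ is similar to $\pi$ and $q$ is similar to $\pi'$. In particular, $r=2^m-1$.

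Write $\pi=\psi\perp(-a)\psi$ with $\psi$ a Pfister form. Then $\pi'$ is similar to $\psi\perp(-a)\psi'$. For $\sigma\in\{\psi,\psi'\}$, the quadric of $\psi\perp(-a)\sigma$ has an affine chart
\[\psi(x)=a\,\sigma(y),\qquad y_1=1.\]
Since $\sigma(y)$ is a nonzero value of $\psi$ over $F(y)$, we have $\psi\cong\sigma(y)\psi$ over this field. The chart is therefore birational to $\{\psi(x)=a\}\times\A^{\operatorname{rank}\sigma-1}$. Comparing the two choices of $\sigma$ proves the last assertion.
\end{proof}

\subsection{Double points}\label{ss:double}
Let $X$ be a flat separated $C$-scheme of finite type and put $Y=X_0$. We assume that $Y$ has \emph{hypersurface singularities}: it is reduced, of pure dimension $n$, and Zariski locally a hypersurface in a smooth $k$-variety. Let $\Sigma$ be its singular locus, with the reduced structure.

For a field $E$ and a point $y\in\Sigma(E)$, the completion of $Y_E$ at $y$ is defined by a power series in $n+1$ variables without linear term. We denote by $q_y$ its quadratic term modulo the radical. This is a nondegenerate form over $E$, well defined up to similarity and compatible with extensions of $E$. In \'etale coordinates, it is the nondegenerate part of the Hessian matrix of a local equation. Its rank is called the \emph{rank of $y$}. We regard a point $y$ of the scheme $\Sigma$ as a $\kappa(y)$-point.

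\begin{definition}
A point of $\Sigma$ is an \emph{ordinary double point}, or simply \emph{ordinary}, if $Y$ is \'etale locally isomorphic at this point to the hypersurface $z_1^2+\cdots+z_r^2=0$ in $\A^{n+1}$, for some $r\geq2$.
\end{definition}

We need a version of the Morse lemma with parameters that does not extend the residue field.

\begin{lemma}\label{lem:morse}
Let $y\in\Sigma$ have rank $r\geq 2$. There exist a connected smooth $C$-scheme $B$, a point $b\in B_0$, units $a_1,\ldots,a_r$ on $B$, and a function $g$ on $B$ with $g(b)=0$, such that $(X,y)$ and $(M,(b,0))$ have a common Nisnevich neighborhood over $C$, where
\[M=\{a_1z_1^2+\cdots+a_rz_r^2+g=0\}\subset B\times\A^r.\]
The form $\langle a_1(b),\ldots,a_r(b)\rangle$ is similar to $q_y$.
\end{lemma}
\begin{proof}
By flatness, we can lift local equations of $Y$ and write $X=\{f=0\}$ near $y$, inside a smooth $C$-scheme $P$. Choose \'etale coordinates $x_1,\ldots,x_{n+1}$ on $P$ over $C$. A symmetric matrix of rank $r$ has a nonzero principal minor of size $r$. We may therefore assume that $(\partial_i\partial_jf)_{i,j\leq r}$ is invertible at $y$.

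Let $B$ be a small neighborhood of $b=y$ in $\{\partial_1f=\cdots=\partial_rf=0\}$, and put $g=f|_B$. The coordinates $x_{r+1},\ldots,x_{n+1}$ make $B$ \'etale over $T=C\times\A^{n+1-r}$. Replace $P$ by its Nisnevich neighborhood $P\times_TB$. This is smooth over $B$ and has a section, along which $f-g$ vanishes to second order.

Near $y$ we can thus write $f-g=\sum h_{ij}w_iw_j$, where $w_1,\ldots,w_r$ generate the ideal of the section and $(h_{ij})$ is symmetric and invertible. Diagonalizing over the local ring, we may assume that $f-g=\sum h_iw_i^2$ with units $h_i$. Let $a_i$ be the restriction of $h_i$ to the section. On a further Nisnevich neighborhood, $h_i/a_i$ has a square root with value $1$ at $y$. The functions $z_i=(h_i/a_i)^{1/2}w_i$ then define a morphism to $B\times\A^r$ that is \'etale at $y$ and has the required properties.
\end{proof}

The singular locus of $M_0$ is contained in $B_0\times\{0\}$, which is smooth of dimension $n+1-r$. Hence $\dim_y\Sigma\leq n+1-r$. Equality holds if and only if $g$ vanishes on $B_0$ near $b$, that is, if and only if $y$ is ordinary.

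\begin{lemma}\label{lem:unram}
Assume that $Y$ is proper and that the rank is at least $2$ and locally constant on $\Sigma$.
\begin{enumerate}
\item The ordinary points form a union of connected components of $\Sigma$.
\item Let $A\supset k$ be a discrete valuation ring, and consider a point of $\Sigma(A)$ with generic point $y$ and closed point $y'$. Then $q_y$ is similar to a diagonal form with unit entries whose reduction is similar to $q_{y'}$.
\item For every field $E$ and every $y\in\Sigma(E)$, the form $q_y$ is unramified.
\end{enumerate}
\end{lemma}
\begin{proof}
Being ordinary is an open condition on $\Sigma$. On a connected component of rank $r$, it is equivalent to the closed condition $\dim_y\Sigma\geq n+1-r$. This proves (1). For (2), diagonalize the Hessian matrix over $A$. It has the same rank at both points of $\Spec A$, so its nonzero diagonal entries are units. Statement (3) follows from (2) and the valuative criterion of properness.
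\end{proof}

\section{Local terms of the specialization map}\label{sec:local}
\subsection{The specialization map of Kontsevich and Tschinkel}
Let $X$ be a reduced, equidimensional, separated and flat $C$-scheme of finite type. By a \emph{resolution} of $X$ we mean a proper birational morphism $X'\to X$ such that $X'$ is smooth over $k$ and the support of $X'_0$ has strict normal crossings. A \emph{stratum} of $X'$ is a generic point $\xi$ of an intersection of $c(\xi)\geq1$ distinct components of $X'_0$. For $y\in X_0$ we set
\[\rho_y(X)=\sum_{\xi\mapsto y}(-\LL)^{c(\xi)-1}[\kappa(\xi)]\in\Burn(k),\]
where the sum runs over the strata above $y$. We put $\rho(X)=\sum_y\rho_y(X)$. If $X\to B$ is a $C$-morphism and $b\in B_0$, we write $\rho_b(X)$ for the sum of the $\rho_y(X)$ over the points $y$ above $b$.

The following lemma is the computation in \cite[\S\S3--4]{KT}. We recall it because we allow singularities outside $X_0$.

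\begin{lemma}\label{lem:indep}
The class $\rho_y(X)$ does not depend on the resolution, and it is unchanged on passing to a Nisnevich neighborhood of $y$. If $X$ is smooth over $C$ at $y$, then $\rho_y(X)=[\kappa(y)]$ when $y$ is a generic point of $X_0$, and $\rho_y(X)=0$ otherwise.
\end{lemma}
\begin{proof}
By weak factorization \cite{AKMW,AT}, it suffices to consider the blow-up of a resolution along a smooth connected center $Z$ having normal crossings with the special fiber. Let $e$ be the codimension of $Z$, and let $J$ be the set of components of the special fiber that contain $Z$. If $J$ is empty, the strata do not change.

Otherwise, they change only above the generic points $\zeta$ of the intersections of $Z$ with a set $I$ of further components, possibly empty. The fiber over $\zeta$ is $\PP^{e-1}_{\kappa(\zeta)}$, on which $J$ cuts out independent hyperplanes. There is one stratum above $\zeta$ for each $J'\subset J$ with $|J'|<e$, and it contributes
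\[(-1)^{|I|+|J'|}\,\LL^{|I|+e-1}[\kappa(\zeta)].\]
If $|J|<e$, these terms sum to zero, and $\zeta$ was not a stratum. If $|J|=e$, then $\zeta$ was a stratum, and they sum to its contribution. This proves independence.

For the second assertion, pull back a resolution to the Nisnevich neighborhood. For the third, note that a neighborhood of $y$ is its own resolution.
\end{proof}

\begin{theorem}[Kontsevich--Tschinkel {\cite[\S3]{KT}}]\label{thm:KT}
If $X$ is proper over $C$ with geometrically integral generic fiber, then $\rho(X)$ depends only on the birational type of the generic fiber over $k(C)$.
\end{theorem}

In particular, suppose that the generic fiber has dimension $n$ and that its product with $\PP^\ell$ is rational over $k(C)$. Then
\begin{equation}\label{eq:total}
\LL^\ell\rho(X)=\LL^{n+\ell}[k].
\end{equation}

\subsection{The local term at a double point}
We return to the setting of Section \ref{ss:double}, with $X$ integral.

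\begin{prop}\label{prop:local}
Let $y\in\Sigma$ have rank $r\geq2$, put $Q=Q(q_y)$, and assume that $\rho_y(X)\neq0$. Then there exist $\delta\in\{0,1\}$ and a finite family of function fields $F_w\supset\kappa(y)$, integers $c_w\geq1$ and elements $u_w\in F_w^\times$ such that the quadrics $V_w=Q(q_y\perp\langle u_w\rangle)$ over $F_w$ satisfy
\begin{align}
\rho_y(X)&=\sum_w(-\LL)^{c_w-1}[V_w]-\delta\,\LL[Q],\label{eq:V}\\
\delta\,[\kappa(y)]&=\sum_w(-\LL)^{c_w-1}[F_w],\label{eq:F}\\
\delta\,[Q]&=\sum_w(-\LL)^{c_w-1}[Q_{F_w}].\label{eq:Q}
\end{align}
Moreover:
\begin{enumerate}
\item If $\delta=1$, then $y$ is ordinary, there is only one index $w$, and $F_w=\kappa(y)$.
\item If $E$ is the function field of $V_w$, there is a dominant $k$-morphism $\Spec E[[x_1,\ldots,x_{c_w}]]\to X$ whose restriction to the closed point is $y\in Y(E)$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemmas \ref{lem:morse} and \ref{lem:indep}, we may replace $(X,y)$ by $(M,(b,0))$. This is also permitted for (2), since a morphism from a complete local ring lifts to a Nisnevich neighborhood. Write $q(z)=\sum a_iz_i^2$.

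If $g=0$, then blowing up $z=0$ gives a resolution that is smooth over $C$ and has no stratum above $y$. Since $\rho_y(X)\neq0$, we must have $g\neq0$. Put $\delta=1$ if $b$ is a generic point of $B_0$, and $\delta=0$ otherwise.

Consider the quadric bundle
\[\overline M=\{q(z)+gs^2=0\}\subset B\times\PP^r.\]
Its fiber over $b$ is the cone over $Q$ with vertex $y$, and $\overline M\to B$ is smooth at all other points of this fiber. By Lemma \ref{lem:indep},
\begin{equation}\label{eq:cone}
\rho_b(\overline M)=\rho_y(X)+\delta\,\LL[Q].
\end{equation}

We compute the left side on another model. Choose a resolution $B'\to B$ on which the divisor of $tg$ has strict normal crossings support. We may assume that the components of odd multiplicity in $\operatorname{div}(g)$ are pairwise disjoint. Indeed, blowing up the intersection of two of them separates them and creates only components of even multiplicity. Thus $\operatorname{div}(g)=2G+D$ with $D$ smooth.

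Let $w$ run through the strata of $B'$ above $b$, and put $F_w=\kappa(w)$ and $c_w=c(w)$. The schemes $B$ and $\{q=0\}\subset B\times\PP^{r-1}$ are smooth over $C$, and their pullbacks to $B'$ are resolutions. Lemma \ref{lem:indep} therefore gives \eqref{eq:F} and \eqref{eq:Q}. If $\delta=1$, then $g$ vanishes on $B_0$ near $b$ and $B'\to B$ is an isomorphism over $b$. This gives (1).

Locally on $B'$, write $g=h^2x$, where $h$ and $x$ are equations of $G$ and $D$. The hypersurfaces
\[q(z')+xs^2=0\]
glue to a quadric bundle $M'\to B'$, which is birational to $\overline M$ via $z=hz'$. It is smooth over $B'$ except along the section $z'=0$ above $D$. Near that section we have $x=-q(z')$ in the chart $s=1$. So $M'$ is smooth over $k$ there, with local coordinates given by $z'$ and the coordinates of $B'$ other than $x$.

Let $M''\to M'$ be the blow-up of the part of this section that lies above the components of $D$ contained in $B'_0$. The local description shows that $M''$ is a resolution, and that all its strata lie above strata of $B'$. There are two cases.

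If $w\notin D$, there is one stratum above $w$. It is the generic point of the quadric $V_w$ with $u_w=x(w)$, and it contributes $(-\LL)^{c_w-1}[V_w]$.

If $w\in D$, then $w$ lies on a component of $D$ contained in $B'_0$. The fiber of $M''$ over $w$ is the union of a $\PP^1$-bundle over $Q_{F_w}$ and the exceptional $\PP^{r-1}_{F_w}$, which meet along $Q_{F_w}$. The strata above $w$ contribute
\[(-\LL)^{c_w-1}\bigl(\LL[Q_{F_w}]+[\PP^{r-1}_{F_w}]-\LL[Q_{F_w}]\bigr)=(-\LL)^{c_w-1}[\PP^{r-1}_{F_w}].\]
In this case we take $u_w=-a_1(b)$. Then $V_w$ has a rational point, so it is birational to $\PP^{r-1}_{F_w}$.

The schemes $M''$ and $\overline M$ are proper and birational over $B$, so they have a common resolution. Hence $\rho_b(\overline M)=\rho_b(M'')$, and \eqref{eq:V} follows from \eqref{eq:cone}.

For (2), let $\xi\in M''$ be the generic point of $V_w$ if $w\notin D$, and of the exceptional $\PP^{r-1}_{F_w}$ if $w\in D$. We have $s\neq0$ at $\xi$, so $M''\dashrightarrow M$ is defined at $\xi$. If $w\notin D$, then $h(w)=0$ because $g(b)=0$. If $w\in D$, then $z'$ vanishes at $\xi$. In both cases $\xi$ maps to $(b,0)$, and the completed local ring of $M''$ at $\xi$ gives the required morphism.
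\end{proof}

\begin{remark}\label{rem:Brat}
Let $y$ be an ordinary double point that is a generic point of $\Sigma$, and assume that $X$ is smooth over $k$. Then $g$ vanishes to order one along $B_0$, and the proof gives $\rho_y(X)=[\PP^{r-1}_{\kappa(y)}]-\LL[Q]$. The two varieties on the right are not birational over $\kappa(y)$ when $q_y$ is anisotropic. In that case the pair $(X,Y)$ does not have $B$-rational singularities in the sense of \cite{KT}.
\end{remark}

\section{Applications to stable rationality}\label{sec:rat}
\subsection{$R$-equivalence and isotropy}
In this subsection, $X$ is proper and flat over $C$, and $Y=X_0$ has hypersurface singularities of locally constant rank at least $2$.

\begin{lemma}\label{lem:exit}
Let $y\in Y(E)$ be an ordinary double point that is $R$-equivalent to a smooth point of $Y$. Then $q_y$ is isotropic.
\end{lemma}
\begin{proof}
It suffices to show that the ordinary double points in $Y(E)$ with anisotropic form are a union of $R$-equivalence classes. Let $\gamma\colon\PP^1_E\to Y$ be a morphism, let $a\in\PP^1(E)$, and suppose that $\gamma(a)$ is such a point.

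Lift the formal germ of $\gamma$ at $a$ to the normal form of Lemma \ref{lem:morse}. Since $g$ vanishes on $B_0$ near $b$, we obtain an identity
\[\sum a_i(s)z_i(s)^2=0\quad\text{in }E[[s]].\]
If the vector $z(s)$ were nonzero, its leading coefficient would be an isotropic vector for $q_{\gamma(a)}$. Thus $z(s)=0$, and $\gamma$ factors through $\Sigma$. By Lemma \ref{lem:unram}(1), all points of its image are ordinary.

By Lemmas \ref{lem:unram}(3) and \ref{lem:constant}(1), the form attached to the generic point of $\gamma$ is similar to a form $q_0$ defined over $E$. Let $a'\in\PP^1(E)$. By Lemma \ref{lem:unram}(2) and Hensel's lemma, $q_{\gamma(a')}$ is isotropic if and only if $q_0$ is isotropic over the completion of $E(T)$ at $a'$. This holds if and only if $q_0$ is isotropic over $E$, a condition independent of $a'$.
\end{proof}

\begin{prop}\label{prop:isotropy}
Assume that the generic fiber of $X$ is stably rational over $k(C)$. Let $y\in\Sigma$ be ordinary, with $\rho_y(X)\neq0$. In the notation of Proposition \ref{prop:local}, the form $q_y$ is isotropic over the function field of each $V_w$.
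\end{prop}
\begin{proof}
Let $E$ be this function field. We prove the statement when $Y$ has a smooth $k$-point $y_0$; \emph{we make this assumption for the rest of the subsection}. It is automatic if $k$ is algebraically closed.

Choose a resolution $\widetilde X\to X$ that is projective over $C$ and is an isomorphism over a dense open subset $U\subset X\setminus Y$. In Proposition \ref{prop:local}(2), substitute $x_i=\lambda_is$ with general $\lambda_i\in k$. This gives an arc $\Spec E[[s]]\to X$ with closed point $y$ and generic point in $U$.

Since $X$ is smooth over $C$ at $y_0$, there is also a section over $k[[t]]$ through $y_0$ with generic point in $U$. Pull it back along the homomorphism $k[[t]]\to E[[s]]$ defined by the first arc. By properness, the two arcs lift to sections of $\widetilde X\times_C\Spec E[[s]]$.

The generic fiber of this scheme is smooth, projective and stably rational over $E((s))$. All its rational points are therefore $R$-equivalent \cite[Proposition 10]{CTS}. For a projective scheme over a discrete valuation ring, specialization preserves $R$-equivalence \cite{Ko,Ma}. So the closed points of the two sections are $R$-equivalent in $\widetilde X_0(E)$. It follows that $y$ and $y_0$ are $R$-equivalent in $Y(E)$, and Lemma \ref{lem:exit} applies.
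\end{proof}

We stress that the existence of $y_0$ is part of the hypotheses of Proposition \ref{prop:isotropy} and of the following corollary.

Let $N_{\mathrm{sr}}\colon\Burn(k)\to\Z$ be the homomorphism that sends $[F]$ to $1$ if $F$ is stably rational, and to $0$ otherwise. Define $N_{\mathrm{r}}$ in the same way for rationality.

\begin{cor}\label{cor:sign}
Assume that the generic fiber of $X$ is stably rational over $k(C)$ and that $Y$ has a smooth $k$-point. For every ordinary $y\in\Sigma$ we have $N_{\mathrm{sr}}(\rho_y(X))\leq0$. If $k$ is algebraically closed, then also $N_{\mathrm{r}}(\rho_y(X))\leq0$.
\end{cor}
\begin{proof}
We may assume that $\rho_y(X)\neq0$. Let $r$ be the rank of $y$.

If $r=2$, then $q_y$ is isotropic over each $F_w$, by Proposition \ref{prop:isotropy} and Lemma \ref{lem:pfister}(1). Hence $[V_w]=\LL[F_w]$. If moreover $\delta=1$, then $[Q]=2[\kappa(y)]$. So \eqref{eq:V} and \eqref{eq:F} give
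\begin{equation}\label{eq:ranktwo}
\rho_y(X)=-\delta\,\LL[\kappa(y)],
\end{equation}
and both inequalities follow.

If $r\geq3$, we combine \eqref{eq:V} and \eqref{eq:Q} to get
\begin{equation}\label{eq:diffQ}
\rho_y(X)=\sum_w(-\LL)^{c_w-1}\bigl([V_w]-\LL[Q_{F_w}]\bigr).
\end{equation}
The term indexed by $w$ is zero if $q_y$ is isotropic over $F_w$. Otherwise Lemma \ref{lem:pfister} applies, by Proposition \ref{prop:isotropy}. The varieties $V_w$ and $Q_{F_w}\times\A^1$ are then stably birational, so $N_{\mathrm{sr}}$ vanishes on this term. If $k$ is algebraically closed, then either they are birational or neither is stably rational. In both cases $N_{\mathrm{r}}$ vanishes on the term as well.
\end{proof}

\subsection{Specialization of rationality and stable rationality}

\begin{theorem}\label{thm:main}
Let $X\to S$ be a proper flat morphism to an integral $k$-scheme of finite type, and let $Y$ be a geometric fiber with hypersurface singularities. Assume that:
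\begin{enumerate}
\item[(a)] the rank is at least $2$ and is locally constant on the singular locus of $Y$;
\item[(b)] the singular points that are not ordinary, and whose rank has the form $2^m-1$, form a set of dimension at most $2$.
\end{enumerate}
If the geometric generic fiber is stably rational (resp.\ rational), then $Y$ has a stably rational (resp.\ rational) irreducible component.
\end{theorem}
\begin{proof}
After extending $k$ and replacing $S$ by an irreducible component, we may assume that $k$ is algebraically closed and that $Y$ is a closed fiber. By spreading out, the geometric fibers over a dense open subset of $S$ are stably rational (resp.\ rational). Pull back the family to a smooth curve $C$ whose image meets this open subset, in such a way that $Y=X_0$.

After a finite cover of $C$, the generic fiber is stably rational (resp.\ rational) over $k(C)$. These base changes preserve our hypotheses, which do not involve the total space. By flatness, $X$ is now integral.

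Let $N=N_{\mathrm{sr}}$ (resp.\ $N=N_{\mathrm{r}}$), and let $Y_i$ be the irreducible components of $Y$. By \eqref{eq:total} and Lemma \ref{lem:indep},
\begin{equation}\label{eq:count}
1=\sum_iN([Y_i])+\sum_{y\in\Sigma}N(\rho_y(X)).
\end{equation}
It suffices to prove that $N(\rho_y(X))\leq0$ for every $y\in\Sigma$. For ordinary points, this is Corollary \ref{cor:sign}.

Let $y$ be a point of rank $r$ that is not ordinary, with $\rho_y(X)\neq0$. Then $\delta=0$, and \eqref{eq:V} and \eqref{eq:F} give
\begin{equation}\label{eq:diffF}
\rho_y(X)=\sum_w(-\LL)^{c_w-1}\bigl([V_w]-\LL^{r-1}[F_w]\bigr).
\end{equation}
The term indexed by $w$ is zero if $q_y$ is isotropic over $F_w$. Suppose that it is anisotropic. We claim that neither $F_w$ nor the function field $E$ of $V_w$ is stably rational, so that $N$ vanishes on this term.

For $F_w$, the claim follows from Lemmas \ref{lem:unram}(3) and \ref{lem:constant}(2). Suppose that $E$ is stably rational. By the same lemmas, $q_y$ is isotropic over $E$. Lemma \ref{lem:pfister}(2) then shows that $r=2^m-1$. By (b), the field $\kappa(y)$ has transcendence degree at most $2$. It is unirational because it is contained in $E$, and hence rational by the theorems of L\"uroth and Castelnuovo. But then $q_y$ is split over $\kappa(y)$, which is a contradiction.
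\end{proof}

A point of rank $r$ that is not ordinary satisfies $\dim_y\Sigma\leq\dim Y-r$. Condition (b) therefore follows from (a) when $\dim Y\leq5$.

\begin{cor}\label{cor:nodal}
Let $X\to S$ be a proper flat morphism to an integral $k$-scheme of finite type. If the geometric generic fiber is stably rational (resp.\ rational), then every geometric fiber with at most ordinary double points has a stably rational (resp.\ rational) irreducible component.
\end{cor}
\begin{proof}
Such a fiber satisfies (a), and the set in (b) is empty.
\end{proof}

When $X$ is smooth, the ordinary double points of \cite{NS} are ordinary in our sense, by \cite[Proposition 4.2.2]{NS}. So Corollary \ref{cor:nodal} contains \cite[Theorem 4.2.11]{NS}.

Over a field that is not algebraically closed, anisotropic quadrics already occur at isolated nodes.

\begin{theorem}\label{thm:nonclosed}
Let $k$ be any field of characteristic zero, and let $X\to C$ be proper and flat, with generic fiber stably rational over $k(C)$. Assume that $X_0$ has at most ordinary double points and has a smooth $k$-point. Then $X_0$ has an irreducible component that is stably rational over $k$.
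\end{theorem}
\begin{proof}
Equation \eqref{eq:count} holds with $N=N_{\mathrm{sr}}$, and Corollary \ref{cor:sign} applies to all singular points.
\end{proof}

The smooth point is needed. The real quadric $z_1^2+z_2^2+z_3^2=t^2s^2$ is rational over $\mathbb{R}(t)$, whereas its special fiber has no smooth real point and so is not stably rational.

Finally, we record what the method gives without condition (b). Let $k$ be algebraically closed. Denote by $\cT$ the class of function fields $F$ that admit a tower $F=F_0\subset\cdots\subset F_\ell$, where $F_\ell$ is stably rational and $F_{i+1}=F_i(q_i)$ for an unramified form $q_i$ of rank at least $3$.

\begin{prop}\label{prop:tower}
In the situation of Theorem \ref{thm:main}, let $k$ be algebraically closed and let $Y$ be a closed fiber satisfying {\rm (a)}. If the geometric generic fiber is stably rational, then $Y$ has an irreducible component whose function field lies in $\cT$. In particular, this component is unirational.
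\end{prop}
\begin{proof}
If $q$ is unramified over $F$ and has rank at least $3$, then
\begin{equation}\label{eq:T}
F\in\cT\iff F(q)\in\cT.
\end{equation}
The implication from right to left is clear. Conversely, if $(F_i)$ is a tower for $F$, then $(F_i(q))$ is a tower for $F(q)$, because $q$ splits over $F_\ell$. Taking $q$ split, we see that membership in $\cT$ is a stable birational invariant.

We now repeat the proof of Theorem \ref{thm:main}, with $N$ counting the fields in $\cT$. For a point of rank at least $3$, we use \eqref{eq:diffQ}. The product of $V_w$ and $Q_{F_w}$ is rational over $Q_{F_w}$, so \eqref{eq:T} gives $N([V_w])=N([Q_{F_w}])$.

For an ordinary point of rank $2$, we use \eqref{eq:ranktwo}. For the other points of rank $2$, we use \eqref{eq:diffF}. An anisotropic binary form stays anisotropic in every tower of the above kind, and over the function field of $V_w$. So if $q_y$ is anisotropic over $F_w$, then Lemma \ref{lem:constant}(2) gives $N([V_w])=N([F_w])=0$. In all cases $N(\rho_y(X))\leq0$.
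\end{proof}

\subsection{Applications and examples}
In \cite[Theorem 4.3.1]{NS}, stable irrationality of very general hypersurfaces is deduced from a single example with \emph{isolated} ordinary double points. A pencil through a hypersurface with non-isolated singularities always has a singular total space. This is no longer an obstacle.

\begin{cor}
Let $k$ be uncountable and algebraically closed. Suppose that some integral hypersurface of degree $d$ in $\PP^{n+1}_k$ satisfies {\rm (a)} and {\rm (b)} and is not stably rational (resp.\ not rational). Then a very general hypersurface of degree $d$ in $\PP^{n+1}_k$ is not stably rational (resp.\ not rational).
\end{cor}
\begin{proof}
By Theorem \ref{thm:main}, the geometric generic fiber of the universal family is not stably rational (resp.\ not rational). Among the smooth hypersurfaces, the stably rational (resp.\ rational) ones form a countable union of closed subsets \cite[Corollary 4.1.2]{NO}. None of these subsets contains the generic point.
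\end{proof}

In the following examples $k=\mathbb{C}$. The first one shows that quadric bundles without sections do occur in degenerations of rational varieties.

\begin{example}
The function field of the Artin--Mumford threefold has a nonzero unramified Brauer class. It is represented by a conic whose total space is birational to the Grassmannian of lines in $\PP^3$ \cite{AM,Be}. By flattening a twisted sheaf of rank $2$, we find a smooth projective model $\Sigma$ on which this class is represented by a quaternion Azumaya algebra $\mathcal A$.

Let $\mathcal A_0$ be its trace zero part. In the bundle of lines in $\mathcal A_0\oplus\mathcal O_\Sigma$, consider the family
\[\operatorname{Nrd}(z)+ts^2=0.\]
Its geometric generic fiber is the quadric bundle of the norm form of $\mathcal A$. This is birational to the product of the conic bundle with $\A^1$, so it is rational. The special fiber has ordinary double points along $\Sigma$, and their conic bundle has no rational section.
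\end{example}

The last two examples show that both parts of condition (a) are necessary.

\begin{example}\label{ex:rankone}
Consider the family $w^2=x^4+y^4+tz^4$ in $\PP(1,1,1,2)$. Its geometric generic fiber is a del Pezzo surface, hence rational. Its special fiber is a cone over a curve of genus one, hence not stably rational. The only singular point of this cone is a hypersurface singularity of rank $1$.
\end{example}

\begin{example}\label{ex:jump}
We use a degeneration to a cone, as in \cite{Totaro,Perry}. Let $Q=\{q(x;z)=0\}\subset\PP^2\times\PP^2$ be a very general divisor of bidegree $(2,2)$. It is smooth and not stably rational \cite{HKT,HT1}, and the forms $q(x;\cdot)$ have rank $2$ or $3$.

For a general vector $e\in k^3$, consider the family
\[q(x;z)=t^2\,q(x;e)\,s^2\quad\text{in }\PP^2\times\PP^3.\]
Its generic fiber is a quadric surface bundle over $\PP^2$ with the section $(z:s)=(te:1)$, so it is rational. Its special fiber is birational to $Q\times\PP^1$, so it is not stably rational. The singular locus of this fiber is the plane $z=0$, along which the rank is $3$ in general and drops to $2$ on a sextic curve.
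\end{example}

\end{document}
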